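\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\om}{\Omega}
\newcommand{\der}{\partial}
\newcommand{\dw}{\delta W}
\newcommand{\en}{\mathcal E}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Size estimates for variable admittivities]{Size estimates from one
measurement for variable complex admittivities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Inverse boundary problems, size estimates, complex conductivity}
\subjclass[2020]{Primary 35R30; Secondary 35J25}

\begin{abstract}
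We bound the volume of a measurable inclusion $D$ in a body with variable
complex admittivity by means of one boundary current. For every Lipschitz
background, in every dimension, we construct a current such that the largest of
finitely many moments of the voltage perturbation is comparable to $|D|$. The
inclusion may touch the boundary anywhere. Its admittivity may be unknown: it
suffices that it has a given modulus of continuity and a given minimal distance
from that of the background. Earlier estimates for this model required constant
admittivities or a real background. We also give a necessary and sufficient
condition on the admittivities for the power gap of an arbitrary current to
control the energy in the inclusion.
\end{abstract}
\maketitle

\section{Introduction}\label{sec1}

Electrical impedance tomography (EIT) seeks information on the interior of a
body $\om\subset\RR^n$, $n\ge2$, from currents and voltages on its surface. At a
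fixed frequency the body is described by its admittivity, a complex function
whose real part is the conductivity and whose imaginary part is proportional to
the permittivity. We consider
\[
\gamma=\gamma_0\chi_{\om\setminus D}+\gamma_1\chi_D,
\]
where $\gamma_0$ is a known background and $D$ is an unknown measurable
inclusion, for instance a region of damaged tissue. The aim is to estimate the
volume $|D|$ from one experiment.

A boundary current $h$ generates a background potential $u_0$ and a perturbed
potential $u_1$. They are the solutions in $H^1(\om)$, with zero mean on
$\der\om$, of
\begin{equation}\label{pb}
\begin{cases}\dv(\gamma_0\nabla u_0)=0&\text{in }\om,\\
\gamma_0\der_\nu u_0=h&\text{on }\der\om,\end{cases}
\qquad
\begin{cases}\dv(\gamma\nabla u_1)=0&\text{in }\om,\\
\gamma\der_\nu u_1=h&\text{on }\der\om.\end{cases}
\end{equation}
The corresponding powers are $W_j=\int_{\der\om}h\ov u_j$, and $\dw=W_1-W_0$ is
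the \emph{power gap}.

For real conductivities with a jump of one sign, estimates of $|D|$ by the power
gap go back to \cite{KSS,AR,ARS}. In the complex case Beretta, Francini and
Vessella \cite{BFV} proved that, for some $p>1$,
\begin{equation}\label{holder}
C_1\left|\frac{\dw}{W_0}\right|\le\frac{|D|}{|\om|}\le
C_2\left|\frac{\dw}{W_0}\right|^{1/p}.
\end{equation}
They assume that both admittivities are constant, or that $\gamma_0$ is real and
Lipschitz and $\gamma_1$ satisfies a sign condition. The inclusion may touch a
$C^{1,1}$ boundary away from the support of $h$. General variable admittivities
are left open in \cite{BFV}.

C\^arstea, Nguyen and Wang \cite{CNW} allow variable, and even anisotropic,
complex backgrounds, but for a different model. In the inclusion Ohm's law has
an extra term $\zeta\,\ov{\nabla u}$, and their jump conditions exclude
$\zeta=0$. They also impose a fatness condition on $D$. Their result is extended
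to piecewise Lipschitz backgrounds in \cite{FVW}. For known constant
admittivities, explicit bounds are given in \cite{TM,KKLLM}. Among recent
related results, \cite{GJZ} detects complex inclusions from infinitely many
measurements, and \cite{ASS} determines real conductivities in a finite
dimensional class from one random current.

Here we treat variable scalar admittivities with the usual Ohm's law. Our main
result, Theorem \ref{main}, states that every Lipschitz background admits
\emph{one} current $h$ and finitely many weights $g_k$ such that
\[
C^{-1}|D|\le\max_k\left|\int_{\der\om}g_k\,\ov{(u_1-u_0)}\right|\le C|D|
\]
for \emph{every} measurable subset $D$ of the Lipschitz domain $\om$. On
$\gamma_1$ it suffices to know ellipticity bounds, a modulus of continuity and a
lower bound for $|\gamma_1-\gamma_0|$. Thus the exponent takes the optimal value
$p=1$, and there is no sign condition and no geometric assumption on $D$.

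Unlike \eqref{holder}, this estimate uses a chosen current and weights different
from $h$. An example shows that both changes are unavoidable. For arbitrary
currents we prove \eqref{holder} whenever $\gamma_0$ has constant argument and
the jump satisfies a half-plane condition (Theorem \ref{every}). This contains
both cases of \cite{BFV}. For continuous $\gamma_1$ these hypotheses are
necessary for the underlying energy bound, and if the argument of $\gamma_0$ is
not constant then \eqref{holder} itself fails (Theorem \ref{converse}).

The proof of the main result has two ingredients:
\begin{itemize}
\item an energy bound with a variable complex multiplier $\lambda$, valid up to
a lower order term;
\item a background solution $u$ such that, for every $\lambda$ of controlled
Lipschitz norm, some background solution $v$ satisfies
$|\nabla v-\lambda\nabla\ov u|\le\varepsilon|\nabla u|$ at every point.
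\end{itemize}
The classical argument uses $\ov u_0$ as a test function, and $\ov u_0$ is in
general not a solution when $\arg\gamma_0$ varies. The function $v$ replaces it.
The exponential growth of $u$ makes the lower order term negligible, uniformly
in $D$.

Section \ref{sec2} contains the assumptions and the theorems. In Section
\ref{sec3} we prove the energy bounds and give the example. The solutions $u$
and $v$ are constructed in Section \ref{sec4}, and the theorems are proved in
Section \ref{sec5}. Two lemmas needed only for Theorem \ref{converse} are proved
in the Appendix.

\section{Main results}\label{sec2}

\subsection{Notation and main assumptions}
The product $z\cdot w=\sum z_jw_j$ on $\CC^n$ is bilinear, and $B_r$ is the ball
of radius $r$ centered at the origin. We write $\|\lambda\|_{C^{0,1}}$ for the
sum of $\sup|\lambda|$ and the Lipschitz constant of $\lambda$.

\medskip
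\noindent{\bf (H1)} \emph{Assumptions on $\om$.} The set $\om\subset\RR^n$,
$n\ge2$, is a bounded Lipschitz domain with connected boundary.

\medskip
\noindent{\bf (H2)} \emph{Assumptions on $D$.} The set $D\subset\om$ is
measurable. For arbitrary currents we shall also need one of the conditions used
in \cite{BFV}:

{\bf (H2a)} $\dist(D,\der\om)\ge d_0>0$;

{\bf (H2b)} $\der\om$ is of class $C^{1,1}$, and $\dist(x^*,D)\ge r_1>0$ for
some $x^*\in\der\om$, with $r_1$ at most the radius of the $C^{1,1}$ charts.

\medskip
\noindent{\bf (H3)} \emph{Assumptions on the coefficients.} Let $c_0\in(0,1]$
and $\mu_0,L>0$. The functions $\gamma_0,\gamma_1$ are measurable,
\[
\Re\gamma_j\ge c_0,\qquad|\gamma_j|\le c_0^{-1}\quad\text{in }\om,\ j=0,1,
\]
and $\gamma_0$ is Lipschitz with constant $L$. We consider the jump condition
\begin{equation}\label{jump}
\Re\big(\beta(\gamma_1-\gamma_0)\ov\gamma_j\big)\ge\mu_0
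\quad\text{a.e. in }D,\ j=0,1,
\end{equation}
where $\beta$ is complex and $|\beta|\le1$, in two forms:

{\bf (H3i)} $\arg\gamma_0$ is constant and \eqref{jump} holds with a constant
$\beta$;

{\bf (H3ii)} \eqref{jump} holds with a function $\beta$ that is Lipschitz in
$\om$ with constant $L$.

\medskip
\noindent{\bf (H4)} \emph{Assumptions on the boundary data.} A \emph{current} is
a nonzero complex $h\in H^{-1/2}(\der\om)$ with $\int_{\der\om}h=0$. Its
frequency is $F(h)=\|h\|_{H^{-1/2}(\der\om)}/\|h\|_{H^{-1}(\der\om)}$. Together
with (H2b) we shall assume

{\bf (H4b)} $h$ is supported in $\{|x-x^*|\le r_1/2\}$.

\begin{rem}\label{remjump}
(a) Condition (H3ii) imposes no sign on the jump. Suppose that $\gamma_1$ has a
given modulus of continuity and that $|\gamma_1-\gamma_0|\ge\mu>0$ in $D$. For
$\beta=\frac{c_0}2\ov{(\gamma_1-\gamma_0)}$ the left side of \eqref{jump} is
$\frac{c_0}{2}|\gamma_1-\gamma_0|^2\Re\gamma_j\ge c_0^2\mu^2/2$. A uniform
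Lipschitz approximation of this $\beta$ gives (H3ii) with $\mu_0=c_0^2\mu^2/4$,
after $L$ is enlarged in terms of $c_0$, $\mu$ and the modulus of continuity.

(b) Condition (H3ii) also covers real measurable conductivities whose jump is at
least $\mu$ on one part of $D$ and at most $-\mu$ on the rest, given a lower
bound for the distance between the two parts. Take $\beta=\pm1$ on them.

(c) The hypotheses of \cite{BFV} imply (H3i). For constant admittivities use
$\beta$ as in (a). For real $\gamma_0$ use $\beta=1$ if
$\Re\gamma_1-\gamma_0\ge\mu$, and $\beta=\mp i$ if $\pm\Im\gamma_1\ge\mu$. (The
last condition is written $|\Im\gamma_1|\ge\mu$ in \cite{BFV}, where the proof
uses a constant sign.) Condition (H3i) allows in addition, for example, a
variable inclusion in a constant complex background.
\end{rem}

Assumptions (H1)--(H4) are in force throughout, and their lettered variants only
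when stated. Unless otherwise indicated, $c$ and $C$ are positive constants
depending only on $\om,c_0,\mu_0,L$. We freely use that solutions of
$\Delta u+b\cdot\nabla u=f$ with bounded $b$ and $f$ belong to $W^{2,m}_{loc}$
for all $m<\infty$, hence to $C^1$, and have the unique continuation property
when $f=0$.

\subsection{The main theorems}
For a weight $g$ on $\der\om$ we set
\[
\dw(g)=\int_{\der\om}g\,\ov{(u_1-u_0)},\qquad\text{so that }\ \dw=\dw(h).
\]
All these numbers are computed from the boundary voltage of the one current $h$.

\begin{theo}\label{main}
There exist a current $h$ and weights $g_1,\dots,g_N$, all bounded by $1$ in
$L^\infty(\der\om)$ and depending only on $\om,\gamma_0,c_0,\mu_0,L$, with the
following property. For every measurable $D\subset\om$ and every $\gamma_1$
satisfying {\rm(H3ii)},
\begin{equation}\label{linear}
C^{-1}\max_k|\dw(g_k)|\le|D|\le C\max_k|\dw(g_k)|.
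\end{equation}
In particular $|D|\le C\|u_1-u_0\|_{L^1(\der\om)}$. Moreover, there is a linear
combination $g$ of the $g_k$, with coefficients determined by $\beta$ and
$\gamma_0$, such that
\begin{equation}\label{linearone}
C^{-1}|\dw(g)|\le|D|\le C|\dw(g)|.
\end{equation}
The numbers $N$ and $C$ depend only on $\om,c_0,\mu_0,L$.
\end{theo}

Thus one complex number suffices when $\beta$ is known. The current is obtained
by a probabilistic argument, and the constant $C$ given by the proof is very
large. The next two theorems concern the power gap of an arbitrary current.

\begin{theo}\label{every}
Assume {\rm(H3i)}, and either {\rm(H2a)} or both {\rm(H2b)} and {\rm(H4b)}. Then
\eqref{holder} holds. The constant $C_1$ depends only on $\om,c_0,\mu_0,L$ and
on $d_0$ or $r_1$, while $C_2$ and $p$ depend also on $F(h)$.
\end{theo}

\begin{theo}\label{converse}
Let $\gamma_1\in C(\ov\om)$, with $\gamma_1\ne\gamma_0$ at every point.
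\begin{enumerate}
\item[(i)] If $\arg\gamma_0$ is not constant, there are a current $h$ and a
nonempty open set $D\Subset\om$ such that $\dw=0$.
\item[(ii)] There is a constant $K$ such that $\int_D|\nabla u_0|^2\le K|\dw|$
for all $h$ and all $D$ if and only if {\rm(H3i)} holds with $D=\om$ and some
$\mu_0>0$.
\end{enumerate}
\end{theo}

\section{Energy bounds}\label{sec3}

\subsection{Energy identities}
As in \cite{KSS,BFV}, we compare the weak forms of the two problems \eqref{pb}.
Set
\[
w=u_1-u_0,\qquad P=\chi_D(\gamma_1-\gamma_0)\nabla u_1,\qquad
\en=\int_D|\nabla u_0|^2.
\]
The field $J=\gamma\nabla u_1-\gamma_0\nabla u_0$ satisfies
\begin{gather}
J=\gamma_0\nabla w+P=\gamma\nabla w+\chi_D(\gamma_1-\gamma_0)\nabla u_0,
\label{J}\\
\int_\om J\cdot\nabla\varphi=0\quad\text{for all }\varphi\in H^1(\om).
\label{orth}
\end{gather}
Take $\varphi=\ov w$. The two expressions of $J$ give
$\|\nabla w\|_{L^2(\om)}\le C\|\nabla u_j\|_{L^2(D)}$ for $j=0,1$. Hence, with
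$C$ depending only on $c_0$,
\begin{equation}\label{basic}
\|P\|_{L^2(\om)}+\|J\|_{L^2(\om)}\le C\en^{1/2},\qquad
\en\le C\int_D|\nabla u_1|^2.
\end{equation}
If $v\in H^1(\om)$ solves $\dv(\gamma_0\nabla v)=0$ with
$\gamma_0\der_\nu v=\ov g$, the choice $\varphi=v$ gives
\begin{equation}\label{recip}
\ov{\dw(g)}=\int_\om\gamma_0\nabla v\cdot\nabla w=-\int_DP\cdot\nabla v.
\end{equation}

\begin{lem}\label{mult}
Assume \eqref{jump} and set $\beta_-=\max\{0,-\Re\beta\}$,
\begin{equation}\label{lambda}
\lambda=\beta\,\frac{\ov\gamma_0}{|\gamma_0|},\qquad
\theta=(\beta+2\beta_-)\frac{\ov\gamma_0}{|\gamma_0|}.
\end{equation}
Then, with $c>0$ depending only on $c_0$ and $\mu_0$,
\[
\Re\int_D\lambda P\cdot\nabla\ov u_0\ge
c\,\en-\left|\int_\om\theta J\cdot\nabla\ov w\right|.
\]
\end{lem}

\begin{proof}
Insert $u_0=u_1-w$ and $J=\gamma_0\nabla w+P$. Since
$\Re\beta+2\beta_-=|\Re\beta|\ge\beta_-$, we have pointwise
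\begin{align*}
|\gamma_0|\,\Re\big(&\lambda P\cdot\nabla\ov u_0+\theta J\cdot\nabla\ov w\big)\\
&=\Re(\beta\ov\gamma_0P\cdot\nabla\ov u_1)
+2\beta_-\Re\big(P\cdot\ov{\gamma_0\nabla w}\big)
+|\Re\beta|\,|\gamma_0\nabla w|^2\\
&\ge\Re(\beta\ov\gamma_0P\cdot\nabla\ov u_1)-\beta_-|P|^2\\
&=\Big[\Re\big(\beta(\gamma_1-\gamma_0)\ov\gamma_0\big)
-\beta_-|\gamma_1-\gamma_0|^2\Big]\chi_D|\nabla u_1|^2.
\end{align*}
The square bracket is the left side of \eqref{jump}, with $j=0$ where
$\Re\beta\ge0$ and with $j=1$ where $\Re\beta<0$. Integrate and use
\eqref{basic}.
\end{proof}

\subsection{The case of constant argument}

\begin{prop}\label{const}
Under {\rm(H3i)}, for every current,
\[
C^{-1}|\dw|\le\int_D|\nabla u_0|^2\le C|\dw|,
\]
where $C$ depends only on $c_0$ and $\mu_0$.
\end{prop}

\begin{proof}
Write $\gamma_0=e^{i\vartheta}|\gamma_0|$. Then $v=e^{-2i\vartheta}\ov u_0$
solves the background equation with $\gamma_0\der_\nu v=\ov h$. By
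\eqref{recip},
\begin{equation}\label{gapconst}
-e^{2i\vartheta}\,\ov{\dw}=\int_DP\cdot\nabla\ov u_0,
\end{equation}
so $|\dw|\le C\en$. The functions $\lambda$ and $\theta$ are constant. By
\eqref{orth} the last integral in Lemma \ref{mult} vanishes, and we get
$|\dw|\ge c\,\en$.
\end{proof}

\subsection{The variable case}

\begin{prop}\label{var}
There is $q\in(1,2)$, depending only on $\om$ and $c_0$, such that under
{\rm(H3ii)}, for every current and with $\lambda$ as in \eqref{lambda},
\[
\Re\int_D\lambda P\cdot\nabla\ov u_0\ge
c\,\en-C\en^{1/2}\|\nabla u_0\|_{L^q(D)}.
\]
\end{prop}

\begin{proof}
Let $w_\om$ be the mean of $w$ in $\om$, and let $\frac{2n}{n+2}<q<2$. We have
$|\nabla\theta|\le C$. By \eqref{orth} with $\varphi=\theta\,\ov{(w-w_\om)}$,
\eqref{basic} and the Sobolev--Poincar\'e inequality,
\[
\left|\int_\om\theta J\cdot\nabla\ov w\right|
=\left|\int_\om\ov{(w-w_\om)}\,J\cdot\nabla\theta\right|
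\le C\en^{1/2}\|\nabla w\|_{L^q(\om)}.
\]
It remains to prove $\|\nabla w\|_{L^q(\om)}\le C\|\nabla u_0\|_{L^q(D)}$, which
we do by Meyers' argument \cite{Me}. Let $\Pi$ be the orthogonal projection of
$L^2(\om;\CC^n)$ onto $\nabla H^1(\om)$. In a bounded Lipschitz domain $\Pi$ is
bounded in $L^q$ for $3/2\le q\le3$ (see \cite{FMM,Ge}). By interpolation, its
norm in $L^q$ tends to $1$ as $q\to2$. By (H3),
$|1-c_0^3\gamma|\le k:=(1-c_0^4)^{1/2}<1$. Fix $q$ so close to $2$ that
$k\|\Pi\|_{L^q\to L^q}<1$. Since $\Pi J=0$, \eqref{J} gives
\[
\nabla w=\Pi\big((1-c_0^3\gamma)\nabla w\big)
-c_0^3\,\Pi\big(\chi_D(\gamma_1-\gamma_0)\nabla u_0\big).
\]
Take $L^q$ norms and absorb the first term on the right.
\end{proof}

\subsection{A radial example}\label{example}
We show that in Theorem \ref{main} one can neither use only the power gap nor
take an arbitrary current. Let $\om=B_1$, $\gamma_0=1$ and
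$\gamma_1=1+\frac14e^{8\pi i|x|^2}$. By Remark \ref{remjump}(a), (H3ii) holds.
For $t\in\CC$ with $|t|\le1$, consider the nonempty open radial set
\[
D_t=\big\{x\in B_{1/2}:\ \Re\big(\ov t\,e^{8\pi i|x|^2}\big)>2|t|-\tfrac32\big\}.
\]
Fix any current. The map $t\mapsto\chi_{D_t}$ is continuous in $L^1$, so the
power gap of $D_t$ is continuous in $t$. From \eqref{J} and \eqref{orth} we get
$\|\nabla w\|_{L^2}\le\frac13\en^{1/2}$. For $|t|=1$, \eqref{gapconst} then gives
\[
\Re\big(-\ov t\;\ov{\dw}\big)
=\Re\int_{D_t}\ov t\,(\gamma_1-1)\big(|\nabla u_0|^2+\nabla w\cdot\nabla\ov u_0\big)
\ge\Big(\frac18-\frac1{12}\Big)\en>0.
\]
By Brouwer's theorem, \emph{for every current some $D_t$ has zero power gap}.

Now take $h=x_1$. By separation of variables $w$ is a multiple of $x_1$ on
$\der\om$, so $\dw=0$ forces $u_1=u_0$ on $\der\om$. \emph{For this current some
$D_t$ leaves the whole boundary voltage unchanged.}

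\section{Main tool: almost conjugate solutions}\label{sec4}

Let $\om^t=\{x:\dist(x,\om)<t\}$. After a translation we may fix a ball
$B\supset\om^3$ on which $|x|\ge1$. Let $\tau$ be a large parameter and set
\[
\phi(x)=|x|^2/2,\qquad Y=\tau^{-1/2}\mathbb Z^n\cap\om^1.
\]
Let $\mathcal L=\Delta+b\cdot\nabla$, where $b=\nabla\gamma_0/\gamma_0$ in $\om$
and $b=0$ elsewhere. Solutions of $\mathcal Lu=0$ in $B$ belong to $C^1(\ov\om)$
and solve $\dv(\gamma_0\nabla u)=0$ in $\om$.

\begin{theo}\label{tool}
There is $\tau_0$, depending only on $\om,c_0,L$, such that for $\tau\ge\tau_0$
there are solutions $u$ and $v_y$, $y\in Y$, of $\mathcal Lu=\mathcal Lv_y=0$ in
$B$ which satisfy, at every point of $\om$,
\begin{equation}\label{size}
\tau^{1/2}e^{\tau\phi}\le|\nabla u|\le\tau^2e^{\tau\phi},\qquad
|\nabla v_y|\le\tau^2e^{\tau\phi},
\end{equation}
and, for every bounded Lipschitz function $\lambda:\RR^n\to\CC$,
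\begin{equation}\label{conj}
\Big|\sum_{y\in Y}\lambda(y)\nabla v_y-\lambda\nabla\ov u\Big|
\le\tau^{-1/(8n)}\|\lambda\|_{C^{0,1}}|\nabla u|.
\end{equation}
\end{theo}

We build $u$ as a sum of solutions which, relative to $e^{\tau\phi}$, are
concentrated near the points of $Y$. The difficulty is to prevent cancellation
in the sum at every point. This scheme is modelled on Donaldson's construction
with peak sections \cite{Do}. The summands are made of the harmonic exponentials
used in \cite{SU}, corrected by a Carleman estimate and duality as in \cite{Ho}.
We take random coefficients, which makes the corrections pointwise small
although $b$ is only bounded. Random solutions are used in a different way in
\cite{Al} to avoid critical points with several measurements.

From now on $\tau$ is large in terms of $\om,c_0,L$. For $y\in Y$ let
\[
\Phi_y(x)=\tau\phi(x)-\frac\tau4|x-y|^2=\frac\tau4|x+y|^2-\frac\tau2|y|^2.
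\]
Since $B$ is convex, $\tau\le|\nabla\Phi_y|\le C\tau$ in $B$. Fix a radial
$\rho\in C_c^\infty(B_1)$ with integral $1$, and let
$\rho_\tau(x)=\tau^n\rho(\tau x)$.

\begin{lem}\label{inverse}
For each $y\in Y$ there is a linear map $S_y:L^2(B)\to H^2_{loc}(B)$ such that
$r=S_yf$ solves $\mathcal Lr=f$ in $B$ and
\begin{equation}\label{point}
e^{-\Phi_y}|\rho_\tau*r|\le
C\tau^{n/2-2}(\log\tau)^{1/2}\|e^{-\Phi_y}f\|_{L^2(B)}\quad\text{in }\om^1.
\end{equation}
\end{lem}

\begin{proof}
Write $\Phi=\Phi_y$. The operator $e^\Phi\Delta e^{-\Phi}$ has symmetric part
$\Delta+|\nabla\Phi|^2$ and antisymmetric part
$-2\nabla\Phi\cdot\nabla-\Delta\Phi$. Their commutator is
$2\tau(-\Delta+|\nabla\Phi|^2)$. Therefore
\[
\|e^\Phi z\|_{L^2}\le\tau^{-3/2}\|e^\Phi\Delta z\|_{L^2}
\quad\text{for }z\in C_c^\infty(B).
\]
By duality there is a linear map $G$ with $\Delta Gf=f$ in $B$ and
$\|e^{-\Phi}Gf\|_{L^2(B)}\le\tau^{-3/2}\|e^{-\Phi}f\|_{L^2(B)}$. Caccioppoli's
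inequality with the weight $e^{-2\Phi}$ gives
$\|e^{-\Phi}\nabla Gf\|_{L^2(\om^2)}\le C\tau^{-1/2}\|e^{-\Phi}f\|_{L^2(B)}$. As
$b$ vanishes outside $\om$, the operator $b\cdot\nabla G$ has norm at most $1/2$
on $L^2(B,e^{-2\Phi}dx)$. Set $S_y=G(I+b\cdot\nabla G)^{-1}$. Then
$\mathcal Lr=f$ and
\begin{equation}\label{L2}
\big\|e^{-\Phi}\big(\tau^{3/2}|r|+\tau^{1/2}|\nabla r|+|\Delta r|\big)\big\|_{L^2(\om^2)}
\le C\|e^{-\Phi}f\|_{L^2(B)}.
\end{equation}

To prove \eqref{point} we use a Fourier weight adapted to the conjugated symbol,
as in \cite{HT,CR}. Fix $x\in\om^1$ and $\chi\in C_c^\infty(B_2)$ equal to $1$
on $B_1$. Put $R=\tau^{1/2}$, $a=\nabla\Phi(x)/\tau$,
$K=\tau^{n/2-2}\|e^{-\Phi}f\|_{L^2(B)}$ and
\[
Z(s)=\chi(s/R)\,e^{-\Phi(x)-a\cdot s}\,r(x+s/\tau).
\]
On the support of $Z$ we have
$|\Phi(x+s/\tau)-\Phi(x)-a\cdot s|=|s|^2/(4\tau)\le1$. Hence \eqref{L2} and the
product rule give
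\[
R^{-1}\|Z\|_{L^2}+\|(\nabla+a)\cdot(\nabla+a)Z\|_{L^2}\le CK.
\]
In coordinates where $a=(|a|,0)$ and $\xi=(\xi_1,\xi')$, the symbol of this
operator is
\[
(|a|+i\xi_1+|\xi'|)(|a|+i\xi_1-|\xi'|),\qquad1\le|a|\le C.
\]
Its modulus is at least the distance $d(\xi)$ from $\xi$ to the sphere
$\{\xi_1=0,\ |\xi'|=|a|\}$. So $\|(d+R^{-1})\widehat Z\|_{L^2}\le CK$. The sphere
has codimension two, whence $\int_{d<1}(d+R^{-1})^{-2}d\xi\le C\log R$. The
Fourier transform of $\rho(s)e^{a\cdot s}$ is bounded by $C$ in $L^2$ and in
$L^\infty$. By Plancherel's theorem and the Schwarz inequality,
\[
e^{-\Phi(x)}|\rho_\tau*r(x)|=\left|\int\rho(s)e^{a\cdot s}Z(s)\,ds\right|
\le CK(\log R)^{1/2}.\qedhere
\]
\end{proof}

For $y\in Y$ let $\Sigma_y$ be a maximal $\tau^{-1/2}$-separated subset of the
unit sphere of $y^\perp$. Its cardinality $N_y$ is comparable to
$\tau^{(n-2)/2}$. For $\omega\in\Sigma_y$ the vector
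$\zeta_{y,\omega}=y+i|y|\omega$ satisfies
$\zeta_{y,\omega}\cdot\zeta_{y,\omega}=0$, so
\[
e_{y,\omega}(x)=\exp\big(\tau\zeta_{y,\omega}\cdot x-\tau|y|^2/2\big)
\]
is harmonic. Let $X_{y,\omega}$ be independent standard complex Gaussian
variables, and define
\[
U_y=N_y^{-1/2}\sum_{\omega\in\Sigma_y}X_{y,\omega}e_{y,\omega},\qquad
r_y=-S_y(b\cdot\nabla U_y),\qquad r_y'=-S_y(b\cdot\nabla\ov U_y).
\]
Then $\mathcal L(U_y+r_y)=\mathcal L(\ov U_y+r_y')=0$ in $B$, and
\begin{equation}\label{amp}
\nabla U_y=\tau e^{\tau\phi-\tau|x-y|^2/2}A_y,\qquad
A_y(x)=N_y^{-1/2}\sum_{\omega\in\Sigma_y}
X_{y,\omega}\,\zeta_{y,\omega}\,e^{i\tau|y|\omega\cdot x}.
\end{equation}
Note that $(y\cdot\nabla)A_y=0$. Set $T=\tau^{1/(10n)}$.

\begin{lem}\label{packet}
{\rm(a)} For every $x$, the random vector $A_y(x)\in\CC^n$ has a density bounded
by $C$.

{\rm(b)} The event $\mathcal G_y$ that
\[
|A_y|+\tau^{-1}|\nabla A_y|\le T\ \text{ in }\om^2,\qquad
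|\nabla r_y|+|\nabla r_y'|\le T\tau^{1/2}e^{\Phi_y}\ \text{ in }\om
\]
has probability at least $1-1/\tau$.
\end{lem}

\begin{proof}
(a) For $\xi\in\CC^n$ we have
$\EE|A_y(x)\cdot\xi|^2=N_y^{-1}\sum_\omega|\zeta_{y,\omega}\cdot\xi|^2$. The mean
of $|(y+i|y|\omega)\cdot\xi|^2$ over the whole unit sphere of $y^\perp$ is
\[
|y\cdot\xi|^2+\frac{|y|^2|\xi'|^2}{n-1}\ge\frac{|\xi|^2}{n-1},
\]
where $\xi'$ is the component of $\xi$ orthogonal to $y$. The caps of radius
$\tau^{-1/2}$ centered on $\Sigma_y$ cover this sphere and have normalized
measure at most $C/N_y$. So the mean is at most
$C\,\EE|A_y(x)\cdot\xi|^2+C\tau^{-1}|\xi|^2$. Thus the complex Gaussian vector
$A_y(x)$ has covariance at least $cI$.

(b) Let $m=10n(n+2)$, so that $T^m=\tau^{n+2}$. The Gaussian vectors
$\tau^{-k}\nabla^kA_y(x)$, $k\le2$, have bounded variances, hence bounded $m$-th
moments. Sobolev's inequality on balls of radius $1/\tau$ gives
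\begin{equation}\label{momA}
\EE\sup_{\om^2}\big(|A_y|+\tau^{-1}|\nabla A_y|\big)^m
\le C\tau^n\sum_{k\le2}\int_B\EE|\tau^{-k}\nabla^kA_y|^m\le C\tau^n.
\end{equation}
We treat $r=r_y$, the proof for $r_y'$ being the same. For any complex numbers
$\alpha_\omega$, the formula for the Fourier transform of a Gaussian and the
separation of $\Sigma_y$ yield
\begin{align*}
\Big\|e^{-\Phi_y}\sum_\omega\alpha_\omega\nabla e_{y,\omega}\Big\|^2_{L^2(\RR^n)}
&\le C\tau^{2-n/2}\sum_{\omega,\omega'}|\alpha_\omega||\alpha_{\omega'}|
e^{-\tau|\omega-\omega'|^2/2}\\
&\le C\tau^{2-n/2}\sum_\omega|\alpha_\omega|^2.
\end{align*}
For $x\in\om^1$, the quantity $e^{-\Phi_y(x)}\rho_\tau*r(x)$ is a linear form in
the variables $X_{y,\omega}$. Its standard deviation is the norm of this form.
By \eqref{point} and the last inequality, this norm is at most
\begin{equation}\label{std}
C\tau^{n/2-2}(\log\tau)^{1/2}\cdot\tau^{1-n/4}N_y^{-1/2}
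\le C\tau^{-1/2}(\log\tau)^{1/2}.
\end{equation}

Since $\rho*\rho$ is radial with integral $1$, Newton's theorem gives
$\delta_0-\rho*\rho=\Delta\Psi$, with $\Psi$ supported in $\ov B_2$ and
$\nabla\Psi\in L^1$. Rescaling, we have in $\om$
\[
\nabla r=\nabla\rho_\tau*(\rho_\tau*r)+\nabla\Psi_\tau*\Delta r,\qquad
\Psi_\tau(x)=\tau^{n-2}\Psi(\tau x),
\]
where $\|\nabla\Psi_\tau\|_{L^1}\le C/\tau$. Let
$\Theta=\sup_\om e^{-\Phi_y}|\nabla r|$, which is finite by interior regularity.
The function $\Delta r=-b\cdot\nabla(U_y+r)$ vanishes outside $\om$, and
$\Phi_y$ varies by at most $C$ on balls of radius $2/\tau$. By H\"older's
inequality,
\[
\Theta\le C\tau^{1+n/m}\|e^{-\Phi_y}\rho_\tau*r\|_{L^m(\om^1)}
+C\sup_\om|A_y|+C\tau^{-1}\Theta.
\]
Absorb the last term. By \eqref{std} and \eqref{momA},
$\EE\,\Theta^m\le C\tau^n(\tau\log\tau)^{m/2}$. Markov's inequality now shows
that $\mathcal G_y$ fails with probability at most
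$C\tau^n(\log\tau)^{m/2}T^{-m}\le1/\tau$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tool}]
We shall use repeatedly that
\begin{equation}\label{sum}
\sum_{y\in Y}\big(1+\tau^{1/2}|x-y|\big)e^{-\tau|x-y|^2/4}\le C
\quad\text{for all }x.
\end{equation}
For $z\in Y$ let $Q_z$ and $Q_z'$ be the closed balls with center $z$ and radii
$\sqrt n\,\tau^{-1/2}$ and $2\sqrt n\,\tau^{-1/2}$. The $Q_z$ cover $\om$. Set
$\eta=\tau^{-1/2+1/(4n)}$ and
\[
Y_z=\{y\in Y:|y-z|\le T\tau^{-1/2}\},\qquad
H_z(x)=\sum_{y\in Y_z}e^{-\tau|x-y|^2/2}A_y(x).
\]
Let $\mathcal B_z$ be the event that $\mathcal G_y$ fails for some $y\in Y_z$,
or that $\min_{Q_z}|H_z|\le\eta$.

\emph{Step 1: $\PP(\mathcal B_z)\le CT^n\tau^{-1/4}$.} The first alternative has
probability at most $CT^n/\tau$. Suppose that $\mathcal G_y$ holds for all
$y\in Y_z$. Since $(z\cdot\nabla)A_y=((z-y)\cdot\nabla)A_y$, \eqref{sum} gives
\[
|\nabla H_z|\le CT\tau,\qquad|(z\cdot\nabla)H_z|\le CT\tau^{1/2}
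\quad\text{in }Q_z'.
\]
If $|H_z|\le\eta$ at a point of $Q_z$, then $|H_z|\le2\eta$ on a cylinder in
$Q_z'$ with axis parallel to $z$, radius $c\eta/(T\tau)$ and height
$c\eta/(T\tau^{1/2})$. Its volume is $c(\eta/T)^n\tau^{1/2-n}$.

On the other hand, for $x\in Q_z'$ the term $y=z$ of $H_z(x)$ has a bounded
density by Lemma \ref{packet}(a), and it is independent of the other terms. So
$\PP(|H_z(x)|\le2\eta)\le C\eta^{2n}$, and the expected volume of
$\{x\in Q_z':|H_z|\le2\eta\}$ is at most $C\eta^{2n}\tau^{-n/2}$. By Markov's
inequality, this set contains such a cylinder with probability at most
\[
CT^n\eta^n\tau^{(n-1)/2}=CT^n\tau^{-1/4}.
\]

\emph{Step 2: avoiding all the events $\mathcal B_z$.} We use the Lov\'asz local
lemma \cite[Corollary 5.1.2]{AS}: if each of finitely many events has
probability at most $\pi_0$ and is mutually independent of all but $d$ of the
others, and $e\pi_0(d+1)\le1$, then with positive probability none of them
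occurs. The event $\mathcal B_z$ depends only on the $X_{y,\omega}$ with
$y\in Y_z$, so $d\le CT^n$. Since $T^{2n}\tau^{-1/4}=\tau^{-1/20}$, the lemma
applies for large $\tau$. Fix an outcome for which no $\mathcal B_z$ occurs. In
particular every $\mathcal G_y$ holds.

\emph{Step 3: conclusion.} Define
\[
u=\sum_{y\in Y}(U_y+r_y),\qquad v_y=\ov U_y+r_y'.
\]
The upper bounds in \eqref{size} follow from \eqref{amp}, \eqref{sum} and the
definition of $\mathcal G_y$. In the same way, in $Q_z\cap\om$,
\[
\big|\tau^{-1}e^{-\tau\phi}\nabla u-H_z\big|
\le CTe^{-T^2/16}+CT\tau^{-1/2}\le\eta/2.
\]
Since $|H_z|>\eta$ there, we obtain
\begin{equation}\label{lower}
|\nabla u|\ge\tfrac12\,\tau^{1/2+1/(4n)}e^{\tau\phi}\quad\text{in }\om,
\end{equation}
which completes \eqref{size}. Finally, the left side of \eqref{conj} at
$x\in\om$ equals
\[
\Big|\sum_{y\in Y}\big[(\lambda(y)-\lambda(x))\nabla\ov U_y
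+\lambda(y)\nabla r_y'-\lambda(x)\nabla\ov r_y\big]\Big|.
\]
By \eqref{sum} this is at most $CT\tau^{1/2}\|\lambda\|_{C^{0,1}}e^{\tau\phi}$.
Now \eqref{conj} follows from \eqref{lower}, because
$\frac1{4n}-\frac1{10n}>\frac1{8n}$.
\end{proof}

\section{Proof of the main results}\label{sec5}

We first show that, for the solution just constructed, the error term of
Proposition \ref{var} is small for all inclusions at once.

\begin{prop}\label{conc}
Let $1<q<2$ and let $u$ satisfy \eqref{size}. For every measurable
$D\subset\om$,
\[
\|\nabla u\|_{L^q(D)}\le\varepsilon(\tau)\|\nabla u\|_{L^2(D)},
\]
where $\varepsilon(\tau)$ depends only on $\tau,q,\om$ and tends to $0$ as
$\tau\to\infty$.
\end{prop}

\begin{proof}
We may assume $|D|>0$. Let $f=\chi_D|\nabla u|/\|\nabla u\|_{L^2(D)}$, so that
$\int f^2=1$, and let $S=\{\tau^{-1}\le f\le\tau\}$. By \eqref{size}, the values
of $\phi$ on $S$ lie in an interval of length $4\tau^{-1}\log\tau$. So $S$ lies
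in a thin spherical shell, and $|S|\le C\tau^{-1}\log\tau$. Splitting $\om$ into
$\{f<\tau^{-1}\}$, $\{f>\tau\}$ and $S$, we get
\[
\int_\om f^q\le|\om|\tau^{-q}+\tau^{q-2}+|S|^{1-q/2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $u$ and $v_y$ from Theorem \ref{tool}, and set
\[
h=\gamma_0\der_\nu u,\qquad g_y=\ov{\gamma_0\der_\nu v_y}\quad(y\in Y).
\]
Then $h$ is a bounded current and $\nabla u_0=\nabla u$. Given $D$, $\gamma_1$
and $\beta$ as in (H3ii), extend the function $\lambda$ of \eqref{lambda} to
$\RR^n$ with $\|\lambda\|_{C^{0,1}}\le C$. Let $v=\sum_y\lambda(y)v_y$ and
$g=\sum_y\ov{\lambda(y)}\,g_y$, so that $\gamma_0\der_\nu v=\ov g$. By
\eqref{recip}, \eqref{basic}, \eqref{conj} and Propositions \ref{var} and
\ref{conc},
\begin{align*}
|\dw(g)|&\ge\Re\int_D\lambda P\cdot\nabla\ov u_0
-\int_D|P|\,|\nabla v-\lambda\nabla\ov u_0|\\
&\ge\big(c-C\varepsilon(\tau)-C\tau^{-1/(8n)}\big)\,\en,
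\end{align*}
with $c$ and $C$ independent of $\tau$. Fix $\tau$, depending only on
$\om,c_0,\mu_0,L$, so that the last bracket is at least $c/2$. This fixes $h$,
the weights $g_y$ and their number $N$ independently of $D$, $\gamma_1$ and
$\beta$.

Now \eqref{size} gives $1\le|\nabla u_0|\le C$ and $|\nabla v_y|\le C$ in $\om$.
Using \eqref{recip} and \eqref{basic} once more,
\[
|D|\le\en\le C|\dw(g)|\le C\max_y|\dw(g_y)|\le C\int_D|P|\le C|D|.
\]
This proves \eqref{linear} and \eqref{linearone}. Finally, $h$ and the $g_y$ are
bounded by a constant $C$, and we divide them by it.
\end{proof}

\begin{rem}
Under (H2a), the current and the weights can be supported in any given nonempty
open set $\Gamma\subset\der\om$, with $C$ depending also on
$\gamma_0,\Gamma,d_0$. Indeed, the estimates above use \eqref{size} and
\eqref{conj} only on $D$, and only up to a factor $2$. By the Runge property
\cite{La}, in its version with Neumann data supported in $\Gamma$, the finitely
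many fields $\nabla u,\nabla v_y$ are uniform limits on
$\{x\in\om:\dist(x,\der\om)\ge d_0\}$ of gradients of background potentials
generated by bounded currents supported in $\Gamma$.
\end{rem}

\begin{proof}[Proof of Theorem \ref{every}]
We use the following result of \cite[Section 5]{BFV}. Let $\sigma$ be real and
Lipschitz with constant $L$, with $c_0\le\sigma\le c_0^{-1}$, and let $U$ solve
$\dv(\sigma\nabla U)=0$, $\sigma\der_\nu U=h$, for a complex current $h$. Under
(H2a), or under (H2b) and (H4b),
\[
\frac1{C_2'}\Big(\frac{|D|}{|\om|}\Big)^p\le
\frac{\int_D|\nabla U|^2}{\int_\om|\nabla U|^2}\le C_1'\frac{|D|}{|\om|},
\]
where $C_1'$, $C_2'$ and $p$ depend on the same quantities as $C_1$, $C_2$ and
$p$ in the theorem. Write $\gamma_0=e^{i\vartheta}\sigma$ with
$\sigma=|\gamma_0|$, and apply this to $U=e^{i\vartheta}u_0$. Since
$|W_0|=\int_\om\sigma|\nabla u_0|^2$, Proposition \ref{const} gives
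\eqref{holder}.
\end{proof}

For Theorem \ref{converse} we need two lemmas. The first is an elementary case
of the asymptotics for thin inclusions (compare \cite{BFVo}). Fix finitely many
distinct points $x_k\in\om$, real unit vectors $\xi_k$ and numbers $t_k>0$. For
small $\delta>0$ let $D$ be the union of the cylinders
\[
D_k=\{x_k+x'+t\xi_k:\ x'\perp\xi_k,\ |x'|<\delta,\ 0<t<t_k\delta^2\}.
\]
Let $M_k$ be the matrix which acts as $(\gamma_1-\gamma_0)(x_k)$ on
$\xi_k^\perp$ and as $\big((\gamma_1-\gamma_0)\gamma_0/\gamma_1\big)(x_k)$ on
$\xi_k$.

\begin{lem}\label{thin}
Let $\gamma_1$ be continuous. For a fixed current and a fixed continuous vector
field $V$ in $\om$, as $\delta\to0$,
\[
\int_DP\cdot V=\sum_k|D_k|\,M_k\nabla u_0(x_k)\cdot V(x_k)+o(|D|).
\]
\end{lem}

Write $u^h$ for the background potential of $h$, and let
$\tilde u^h=\ov{u^{\ov h}}$. This is the potential of $h$ for the admittivity
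$\ov\gamma_0$. Both are linear in $h$.

\begin{lem}\label{rigid}
Suppose that, for all $x\in\om$ and all currents $h$, $\nabla u^h(x)=0$ implies
$\nabla\tilde u^h(x)=0$. Then $\arg\gamma_0$ is constant.
\end{lem}

At the beginning of its proof we also show that, for any $\gamma_0$ and any
$x\in\om$, the map $h\mapsto\nabla u^h(x)$ is onto $\CC^n$.

\begin{proof}[Proof of Theorem \ref{converse}]
(i) By Lemma \ref{rigid} there are $x_1\in\om$ and $h_1$ with
$\nabla u^{h_1}(x_1)=0$ and $\nabla\tilde u^{h_1}(x_1)\ne0$. Let $D$ be a single
cylinder at $x_1$. As $M_1$ is invertible, there is $h_2$ with
\[
M_1\nabla u^{h_2}(x_1)\cdot\ov{\nabla\tilde u^{h_1}(x_1)}=1.
\]
For $t\in\CC$ let $h=h_2+th_1$. This is nonzero because $\nabla u^h(x_1)\ne0$.
By \eqref{recip} and Lemma \ref{thin}, as $\delta\to0$,
\[
-\frac{\ov{\dw}}{|D|}=\frac1{|D|}\int_DP\cdot\ov{\nabla\tilde u^h}
\longrightarrow
M_1\nabla u^{h_2}(x_1)\cdot\ov{\nabla\tilde u^{h_2}(x_1)}+\ov t.
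\]
The left side is a sesquilinear expression in $h$, so the convergence is locally
uniform in $t$. The limit has winding number $-1$ on a large circle. Hence, for
small $\delta$, $\dw=0$ for some $t$.

(ii) Sufficiency is Proposition \ref{const}. Conversely, assume the bound. By
(i) and unique continuation, $\gamma_0=e^{i\vartheta}|\gamma_0|$ with
$\vartheta$ constant. Let $\mathcal K\subset\CC$ be the compact set of the values
taken in $\ov\om$ by $\gamma_1-\gamma_0$ and by
$(\gamma_1-\gamma_0)\gamma_0/\gamma_1$.

Fix a current with $e^{-i\vartheta}h$ real. Then $u_0$ is real, and
$\nabla u_0\ne0$ on a dense set. Take the $x_k$ in this set, and each $\xi_k$
orthogonal or parallel to $\nabla u_0(x_k)$. Then
$M_k\nabla u_0(x_k)=m_k\nabla u_0(x_k)$, where $m_k$ is whichever of the two
eigenvalues of $M_k$ we wish. By \eqref{gapconst} and Lemma \ref{thin},
\[
\frac1K\le\lim_{\delta\to0}\frac{|\dw|}{\en}
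=\left|\frac{\sum_kt_k|\nabla u_0(x_k)|^2m_k}{\sum_kt_k|\nabla u_0(x_k)|^2}\right|.
\]
These convex combinations are dense in the convex hull of $\mathcal K$, which
therefore does not contain $0$. So there is $\lambda\in\CC$, $|\lambda|=1$, with
$\min_{z\in\mathcal K}\Re(\lambda z)>0$. For $\beta=\lambda e^{i\vartheta}$ we
have
\[
\beta(\gamma_1-\gamma_0)\ov\gamma_j
=\frac{|\gamma_j|^2}{|\gamma_0|}\,\lambda\,(\gamma_1-\gamma_0)
\frac{\gamma_0}{\gamma_j},\qquad j=0,1,
\]
and \eqref{jump} follows in all of $\om$.
\end{proof}

\section{Appendix}\label{sec6}

\begin{proof}[Proof of Lemma \ref{thin}]
Write $V_1\simeq V_2$ if $\|V_1-V_2\|^2_{L^2(\om)}=o(\delta^{n+1})$, and note
that $|D|$ is a fixed multiple of $\delta^{n+1}$. In the coordinates of $D_k$
let $\psi_k=\kappa(|x'|)\ell(t)$, with $\kappa$ and $\ell$ continuous and
defined as follows. The function $\kappa$ is $1$ up to $\delta-\delta^{3/2}$, is
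$0$ beyond $\delta$, and is affine in between. The function $\ell$ equals $t$ on
$[0,t_k\delta^2]$, is affine on $[t_k\delta^2,\delta]$, and vanishes outside
$[0,\delta]$. A direct computation gives
$\|\nabla\psi_k-\chi_{D_k}\xi_k\|_{L^2}^2=O(\delta^{n+3/2})$, so
$\nabla\psi_k\simeq\chi_{D_k}\xi_k$.

Let $E_k=\nabla u_0(x_k)$ and
\[
w^*=\sum_k\Big(\frac{\gamma_0}{\gamma_1}(x_k)-1\Big)(\xi_k\cdot E_k)\psi_k,\qquad
E_k'=(\gamma_1-\gamma_0)(x_k)\big(E_k-(\xi_k\cdot E_k)\xi_k\big).
\]
By continuity, and since $E_k'\cdot\xi_k=0$,
\[
\gamma\nabla w^*+\chi_D(\gamma_1-\gamma_0)\nabla u_0
\simeq\sum_k\chi_{D_k}E_k'
\simeq\sum_k\big[(\xi_k\cdot\nabla\psi_k)E_k'-(E_k'\cdot\nabla\psi_k)\xi_k\big].
\]
The last field has compact support and zero divergence, so it satisfies
\eqref{orth}. Subtract this relation from \eqref{J} and test with $\ov{w-w^*}$.
We get $\nabla w\simeq\nabla w^*$. Hence $P\simeq\sum_k\chi_{D_k}M_kE_k$, and the
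lemma follows from the Schwarz inequality.
\end{proof}

\begin{proof}[Proof of Lemma \ref{rigid}]
Extend $\gamma_0$ to a Lipschitz function with real part at least $c_0$ on a
ball $B\Supset\om$. Let $x_0\in\ov\om$ and let $Q$ be a harmonic polynomial.
There are solutions $z_\delta$ of $\dv(\gamma_0\nabla z_\delta)=0$ in $B$ such
that
\begin{equation}\label{blow}
z_\delta(x_0+\delta\,\cdot)\to Q\quad\text{in }C^1(\ov B_1)\text{ as }\delta\to0.
\end{equation}
Indeed, the solution of the rescaled equation in $B_3$ with Dirichlet data $Q$
converges to $Q$ in $H^1$, and hence in $C^1(\ov B_1)$. By the Runge property
\cite{La}, which follows from unique continuation, a solution in a ball
compactly contained in $B$ is a limit in $L^2_{loc}$, hence in $C^1_{loc}$, of
solutions in $B$. This gives \eqref{blow}.

Taking $Q$ linear and using compactness, we find solutions $z_1,\dots,z_m$ in
$B$ whose gradients span $\CC^n$ at every point of $\ov\om$. Up to constants,
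they are background potentials $u^{h_l}$ in $\om$. This proves the surjectivity
stated after the lemma. Let $Z$ and $\tilde Z$ be the matrices with columns
$\nabla z_l$ and $\nabla\tilde u^{h_l}$. The right inverse
$Z^+=Z^*(ZZ^*)^{-1}$ belongs to $W^{1,s}(\om)$ for all $s<\infty$. By the
hypothesis and linearity,
\[
\nabla\tilde u^h=M\nabla u^h\quad\text{for all }h,\qquad M=\tilde ZZ^+.
\]
The matrix $M$ is continuous and belongs to $L^2(\om)\cap W^{1,s}_{loc}(\om)$.

\emph{We claim that $M=aI$ for a scalar function $a$.} Each $M\nabla z_\delta$
is a gradient. By \eqref{blow}, so is $M(x_0)\nabla Q$ for $x_0\in\om$. Hence
$M(x_0)H$ is symmetric for every symmetric traceless matrix $H$. The choice
$H=e_ie_j^T+e_je_i^T$, $i\ne j$, gives $M_{ii}=M_{jj}$ and $M_{ki}=0$ for
$k\ne i,j$. This proves the claim for $n\ge3$.

For $n=2$, the choice $H=\operatorname{diag}(1,-1)$ gives also $M_{12}=-M_{21}$.
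So, if $\mathcal R$ is the rotation by $\pi/2$,
\[
\ov\gamma_0M-\gamma_0I=\alpha_1\gamma_0I+\alpha_2\mathcal R,\qquad
\alpha_1,\alpha_2\in L^2(\om).
\]
Since $u^h$ and $\tilde u^h$ have the same boundary current,
\[
\int_\om(\alpha_1\gamma_0\nabla z_l+\alpha_2\mathcal R\nabla z_l)
\cdot\nabla\varphi_l=0\quad\text{for all }\varphi_l\in H^1(\om).
\]
Given $V\in H^1(\om;\CC^2)$, take $(\varphi_l)=Z^+V$, so that
$V=\sum\varphi_l\nabla z_l$. The fields $\gamma_0\nabla z_l$ and
$\mathcal R\nabla z_l$ have zero divergence. Summing over $l$, we get
\[
\int_\om\big(\alpha_1\dv(\gamma_0V)+\alpha_2\dv(\mathcal RV)\big)=0.
\]
Choose $V=\nabla\psi$, where $\psi\in H^2_{loc}(B)$ solves
$\dv(\gamma_0\nabla\psi)=\chi_\om\ov\alpha_1$. This gives $\alpha_1=0$. Then
$V=\mathcal R\nabla\psi$ with $\Delta\psi=\chi_\om\ov\alpha_2$ gives
$\alpha_2=0$. The claim is proved.

Each $a\nabla z_l$ is a gradient, so $\nabla a\wedge\nabla z_l=0$ almost
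everywhere. The $\nabla z_l$ span $\CC^n$ and $n\ge2$, so $a$ is constant. It is
not zero, since $\tilde u^h$ is not constant for $h\ne0$. Thus every $z_l$ solves
in $\om$ the equations with admittivities $\gamma_0$ and $\ov\gamma_0$.
Subtracting them in nondivergence form, we find
$\Im(\nabla\gamma_0/\gamma_0)\cdot\nabla z_l=0$ for all $l$. Hence
$\nabla\arg\gamma_0=0$.
\end{proof}

\end{document}
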